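# Deterministic transfer of entanglement from two coins to two quantum walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the entanglement of two coins passes to the positions of two identical quantum walkers when the coins are measured locally. For a constant coin operator, complete transfer at an arbitrary step was known for the singlet state, with probability at most 1/2. We show that it can be achieved with probability one, for every state of the coins. The coins are measured along the chiral axis of the walk, and the walkers start in a suitable superposition of positions. For coin angle $\theta$, such a superposition exists at step $n$ if and only if $n(\pi-2\theta)>\pi$. Three sites suffice for all large $n$, and for the Hadamard walk we give them explicitly for every $n\ge3$. Repeating the protocol accumulates any prescribed number of ebits without post-selection. For walkers starting at the origin, we classify the undamped local outcomes and prove the oscillation period law observed numerically by Muhammad *et al.*

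## 1 Introduction

The discrete-time quantum walk [1, 2] couples a qubit, the coin, to the position of a walker. It is therefore a natural interface between a two-level system and a high-dimensional one, such as the polarization and the arrival time of a photon.

The entanglement between one walker and its coin is well understood. It oscillates towards a limit [3, 4], which changes when the initial position is delocalized [4, 5]. Finite-time and long-time formulas for the reduced coin state and related overlaps are given in [6–9].

Less is known about moving entanglement from two coins to two walkers. Giordani *et al.* [10] found a necessary and sufficient condition for a coin projection to preserve entanglement, and proposed repeating the transfer to accumulate ebits. They showed that the condition holds for a single step and for the identity coin, and observed that it generally fails for walks of several steps. Fang *et al.* [11] constructed step-dependent coin sequences that depolarize the coin completely. These also meet the condition, but complete depolarization is impossible with a constant coin (Section 2.1). Lammers *et al.* [12] observed partial transfer in a photonic Hadamard walk.

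For a constant coin, Muhammad *et al.* [13] proved that a singlet is transferred completely, at any step, whenever the two local outcomes agree. This event has probability at most 1/2. They argued that no local measurement does the same for a symmetric Bell state. In the other cases they found damped oscillations numerically, and left the explanation of the period open.

In this paper we keep the walk and the local measurements of [13], and remove both the post-selection and the restriction on the coin state. The price is that the initial position state must be matched to the number of steps, and we prove that this is unavoidable. Section 2 fixes the notation. Section 3 proves the transfer theorems and then treats the walk from the origin. Section 4 concludes.

## 2 Quantum walk

### 2.1 One walker with one coin

Fix $0<\theta<\pi/2$ and write $c=\cos\theta$, $s=\sin\theta$, $t=\tan\theta$. For a real vector $\mathbf a$, let $\sigma_{\mathbf a}=\mathbf a\cdot\boldsymbol\sigma$. The walk consists of three operations.

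- **Operation 1.** Apply the coin operator $\hat C=c\sigma_z+s\sigma_x$. The Hadamard walk has $\theta=\pi/4$.
- **Operation 2.** Apply the shift $\hat S$, which moves the walker one site to the right for $|{\uparrow}\rangle$ and one site to the left for $|{\downarrow}\rangle$. One step is $\hat U=\hat S(\hat C\otimes I)$.
- **Operation 3.** After $n$ steps, measure the coin in the basis $|{\pm\mathbf m}\rangle$, where $\mathbf m$ is a unit Bloch vector.

Let the walker start in $|w\rangle=\sum_xw_x|x\rangle$, and put
$$\tilde w(k)=\sum_xw_xe^{-ikx},\qquad \langle f\rangle_w=\int_{-\pi}^{\pi}f(k)\,|\tilde w(k)|^2\,\frac{dk}{2\pi}.$$
We write $\langle f\rangle_0$ when $|w\rangle=|0\rangle$. We use the right-handed orthonormal frame
$$\mathbf g=(c,0,-s),\qquad \mathbf y=(0,1,0),\qquad \mathbf u=(s,0,c).$$
In momentum space one step is $U(k)=e^{-ik\sigma_z}\hat C$. Multiplying out gives
$$iU(k)=\cos\omega+i\sin\omega\,\sigma_{\boldsymbol\nu},\qquad \cos\omega=c\sin k,\qquad \boldsymbol\nu=\frac{\cos k\,\mathbf u+s\sin k\,\mathbf y}{\sin\omega},\tag{1}$$
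where $\omega$ ranges over $[\theta,\pi-\theta]$. The vector $\mathbf g$ is orthogonal to $\boldsymbol\nu(k)$ for every $k$. This is the known chiral symmetry of the walk [14], and we call $|{\pm\mathbf g}\rangle$ the *chiral basis*.

By Eq. (1), $U(k)^{-n}\sigma_{\mathbf m}U(k)^n=\sigma_{Q_n\mathbf m}$, where $Q_n(k)$ is the rotation
$$Q_n\mathbf m=\cos2n\omega\;\mathbf m+\sin2n\omega\;\boldsymbol\nu\times\mathbf m+(1-\cos2n\omega)(\boldsymbol\nu\cdot\mathbf m)\boldsymbol\nu.\tag{2}$$
The outcome $\mathbf m$ maps the initial coin state to the final walker state through the operator $K_{\mathbf m}|\phi\rangle=(\langle\mathbf m|\otimes I)\hat U^n|\phi,w\rangle$. By Parseval's identity,
$$K_{\mathbf m}^\dagger K_{\mathbf m}=\tfrac12\left(I+\sigma_{R_n\mathbf m}\right),\qquad R_n=\langle Q_n\rangle_w.\tag{3}$$
Since $\operatorname{tr}R_n=1+2\,\mathbf g\cdot R_n\mathbf g$, the matrix $R_n$ is never zero. Hence a constant coin operator never depolarizes the coin completely.

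Every $2\times2$ unitary without zero entries has the form $e^{i\gamma}e^{i\alpha\sigma_z}\hat Ce^{i\beta\sigma_z}$. Its step operator is $e^{i\gamma}e^{-i\beta\sigma_z}U(k-\alpha-\beta)e^{i\beta\sigma_z}$. Our transfer theorems therefore hold for all such coins, after a rotation of the basis and a shift of momentum.

### 2.2 Two walkers with two identical coins

Two walkers evolve under $\hat U\otimes\hat U$, and each coin is measured separately. If the system starts in $|\psi\rangle_c\otimes|w,w\rangle$, the outcome $(\mathbf m,\mathbf m')$ leaves the walkers in the unnormalized state $(K_{\mathbf m}\otimes K_{\mathbf m'})|\psi\rangle$.

This state has Schmidt rank at most two. If its Schmidt weights are $q$ and $1-q$, its concurrence [15] is $\mathcal C=2\sqrt{q(1-q)}$. Its entanglement entropy $E$ is the binary entropy of $q$, which increases strictly with $\mathcal C$ and satisfies $E\ge\mathcal C^2$.

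## 3 Our settings and results

Both walkers start in the same pure state $|w\rangle$, and the state of the coins is arbitrary. We call the measurement along $\mathbf m$ at step $n$ **lossless** if $R_n\mathbf m=0$. By Eq. (3), this means that $\sqrt2K_{\mathbf m}$ and $\sqrt2K_{-\mathbf m}$ are isometries. It is the transferability condition of [10], imposed on both outcomes.

### 3.1 Theorems

We begin with the filtering rule for the concurrence [16], written in our notation.

**Theorem 1.** *Let the coins start in a pure state $\psi$, and put $\mathbf a=R_n\mathbf m$, $\mathbf b=R_n\mathbf m'$. The probability $p$ of the outcome $(\mathbf m,\mathbf m')$ and the concurrence $\mathcal C$ of the walkers satisfy*
$$4p=\langle\psi|(I+\sigma_{\mathbf a})\otimes(I+\sigma_{\mathbf b})|\psi\rangle,\qquad 4p\,\mathcal C=\mathcal C(\psi)\sqrt{(1-|\mathbf a|^2)(1-|\mathbf b|^2)}.$$

*Proof.* The first formula follows from Eq. (3). By polar decomposition, $K_{\mathbf m}$ is an isometry times $G_{\mathbf a}^{1/2}$, where $G_{\mathbf a}=(I+\sigma_{\mathbf a})/2$. If $\Psi$ is the coefficient matrix of $\psi$, then
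$$p\,\mathcal C=2\left|\det\!\big(G_{\mathbf a}^{1/2}\,\Psi\,(G_{\mathbf b}^{1/2})^{T}\big)\right|.$$
Now use $\det G_{\mathbf a}=(1-|\mathbf a|^2)/4$ and $\mathcal C(\psi)=2|\det\Psi|$. ∎

**Corollary 1.**

*(i) If both coins are measured losslessly, each outcome has probability 1/4. It leaves the walkers in the initial state of the coins, pure or mixed, up to known local isometries.*

*(ii) Suppose both coins are measured along $\mathbf m$, and every outcome preserves the entanglement of some fixed entangled pure state. Then the measurement is lossless.*

*(iii) Let $\psi$ be maximally entangled, so that $\langle\psi|\sigma_{\mathbf a}\otimes\sigma_{\mathbf b}|\psi\rangle=-\mathbf a\cdot O\mathbf b$ for some $O\in SO(3)$. Then*
$$p=\frac{1-\mathbf a\cdot O\mathbf b}{4},\qquad \mathcal C=\frac{\sqrt{(1-|\mathbf a|^2)(1-|\mathbf b|^2)}}{1-\mathbf a\cdot O\mathbf b}.\tag{4}$$
*An outcome that occurs leaves one ebit if and only if $\mathbf a=O\mathbf b$.*

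*Proof.* Part (i) holds because each $2K_{\pm\mathbf m}\otimes K_{\pm\mathbf m'}$ is a product of isometries. For (ii), Theorem 1 gives the mean concurrence $\mathcal C(\psi)(1-|R_n\mathbf m|^2)$. For (iii), use
$$1-\mathbf a\cdot O\mathbf b\ \ge\ 1-\tfrac12(|\mathbf a|^2+|\mathbf b|^2)\ \ge\ \sqrt{(1-|\mathbf a|^2)(1-|\mathbf b|^2)}.$$
Both inequalities are equalities exactly when $\mathbf a=O\mathbf b$. ∎

We need three lemmas. The first is a standard duality argument from the theory of moment problems.

**Lemma 1.** *Let $\mathcal F$ be a finite-dimensional space of real continuous $2\pi$-periodic functions whose only non-negative member is zero. Then some finitely supported state $w$ has $\langle f\rangle_w=0$ for all $f\in\mathcal F$.*

*Proof.* Take a basis $f_1,\dots,f_d$ of $\mathcal F$. As $\rho$ ranges over the non-negative trigonometric polynomials, the vectors $(\langle f_j\rho\rangle_0)_j$ form a convex cone in $\mathbb R^d$.

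If this cone were not all of $\mathbb R^d$, it would lie in a closed half-space. Some nonzero $f\in\mathcal F$ would then satisfy $\langle f\rho\rangle_0\ge0$ for every such $\rho$. Taking translated Fejér kernels for $\rho$ gives $f\ge0$, a contradiction.

We can therefore choose $\rho\ge0$ with $\langle f_j(1+\rho)\rangle_0=0$ for all $j$. By the Fejér–Riesz theorem, $1+\rho$ is proportional to $|\tilde w|^2$ for a finitely supported $w$. ∎

**Lemma 2.** *Let $f$ be integrable. Then $\langle fe^{in\omega}\rangle_0\to0$ as $|n|\to\infty$. If $f\ge0$ and $\langle f\rangle_0>0$, then $\langle f\cos2n\omega\rangle_0\neq0$ for infinitely many $n$.*

*Proof.* The derivative $\omega'$ vanishes only at $k=\pm\pi/2$. The image of $f\,dk$ under $\omega$ is thus absolutely continuous, and the first claim is the Riemann–Lebesgue lemma.

For the second, take the sum of the images of $f\,dk$ under $k\mapsto\pm2\omega$ modulo $2\pi$. This nonzero measure vanishes on the arc $(-2\theta,2\theta)$. If only finitely many of its Fourier coefficients were nonzero, its density would be a nonzero trigonometric polynomial vanishing on an arc, which is impossible. ∎

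Now define
$$\chi_j=\frac{\sin(2j+1)\omega}{\sin\omega},\qquad \zeta_n=\frac{\cos k\,\sin2n\omega}{\sin\omega}.$$
The function $\chi_j$ is even and $\pi$-periodic in $k$, and $\zeta_n$ is odd. We have $\chi_n-\chi_{n-1}=2\cos2n\omega$ and $\chi_n+\chi_{n-1}=2\cot\omega\sin2n\omega$. Eq. (2) then gives
$$Q_n\mathbf g=\tfrac12(\chi_n-\chi_{n-1})\,\mathbf g+\zeta_n\,\mathbf y-\tfrac t2(\chi_n+\chi_{n-1})\,\mathbf u.\tag{5}$$
The chiral measurement is therefore lossless if and only if
$$\langle\chi_n\rangle_w=\langle\chi_{n-1}\rangle_w=\langle\zeta_n\rangle_w=0.\tag{6}$$

Let $\xi=\cos2\theta$, let $P_j=P_j(\xi)$ be the Legendre polynomials, and let $(a)_r$ denote the rising factorial.

**Lemma 3.** *For $j\ge r\ge0$,*
$$M_r(j):=\langle\chi_j\cos^{2r}k\rangle_0=(\tfrac12)_r\,\frac{(j-r)!}{(j+r)!}\,(-2s^2)^r\,\frac{d^rP_j}{d\xi^r}.\tag{7}$$
*In particular $M_0(j)=P_j$, and for $j,n\ge2$,*
$$s^2M_0(j)+2\xi M_1(j)+\tfrac43c^2(j-1)(j+2)M_2(j)=0,\tag{8}$$
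$$M_1(n)=\frac{\xi P_n-P_{n-1}}{4c^2(n+1)},\qquad M_1(n-1)=\frac{P_n-\xi P_{n-1}}{4c^2(n-1)}.\tag{9}$$

*Proof.* We use the standard expansions
$$\chi_j=(-1)^j\,{}_2F_1(-j,j+1;\tfrac12;c^2\sin^2k),\qquad P_j=(-1)^j\,{}_2F_1(-j,j+1;1;c^2),$$
together with $\langle\sin^{2l}k\cos^{2r}k\rangle_0=(\frac12)_l(\frac12)_r/(l+r)!$.

Termwise averaging gives $M_0(j)=P_j$. For general $r$, the coefficient of $c^{2l}=((1+\xi)/2)^l$ acquires the factor $(\frac12)_r\,l!/(l+r)!$. Hence $M_r(j)$ equals $(\frac12)_r(1+\xi)^{-r}$ times the $r$-fold integral of $P_j$ from $-1$. By Rodrigues' formula, that integral is $\frac{(j-r)!}{(j+r)!}(\xi^2-1)^r\,d^rP_j/d\xi^r$. This proves Eq. (7).

Eq. (8) is then Legendre's differential equation. Eq. (9) follows from $(1-\xi^2)P_n'=n(P_{n-1}-\xi P_n)$ and $(1-\xi^2)P_{n-1}'=n(\xi P_{n-1}-P_n)$. ∎

We can now prove the main results.

**Theorem 2.** *There is an initial state $w$ for which the chiral measurement at step $n$ is lossless if and only if*
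$$n(\pi-2\theta)>\pi.$$
*In that case $w$ can be chosen with finite support.*

*Proof.* Put $\omega=\pi/2-\beta$, so that $\beta$ ranges over $|\beta|\le\pi/2-\theta$. The span of $\chi_n$ and $\chi_{n-1}$ equals the span of $\cos2n\beta$ and $\tan\beta\sin2n\beta$.

Suppose $n(\pi-2\theta)\le\pi$. Then $|2n\beta|\le\pi$, so $\tan\beta\sin2n\beta$ is positive for all but finitely many $k$. Its average is positive for every $w$, and Eq. (6) fails.

Suppose $n(\pi-2\theta)>\pi$, and let
$$f=A\cos2n\beta+B\tan\beta\sin2n\beta+D\zeta_n$$
be non-negative. Averaging $f(k)$ and $f(-k)$ shows that $A\cos2n\beta+B\tan\beta\sin2n\beta\ge0$. The points $\beta=0$ and $\beta=\pi/2n$ lie in the interior of the range of $\beta$. They give $A\ge0$ and $-A\ge0$, so $A=0$. The function $\tan\beta\sin2n\beta$ changes sign at $\pi/2n$, so $B=0$. Finally, $D\zeta_n$ is odd and non-negative, so it vanishes. Lemma 1 now supplies a state satisfying Eq. (6). ∎

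Some threshold is needed in any basis. If $n$ is even and $n(\pi-2\theta)<\pi/2$, then $\mathbf m\cdot Q_n\mathbf m\ge\cos2n\beta>0$ for every $\mathbf m$, and no measurement is lossless.

Theorem 2 does not bound the support of $w$. The next result shows that the support need not grow with $n$. For $\lambda\in\mathbb C$, let
$$|w_\lambda\rangle=\frac{|{-2}\rangle+\lambda|0\rangle+|2\rangle}{\sqrt{2+|\lambda|^2}}.$$

**Theorem 3.**

*(i) For the Hadamard walk and every $n\ge3$, the chiral measurement at step $n$ is lossless for $w_\lambda$ with*
$$\lambda=2+2i\sqrt{\frac{3}{(N-1)(N+2)}},\qquad N=2\lfloor n/2\rfloor.\tag{10}$$

*(ii) For every $\theta$ and every $n\ge6\max(\tan\theta,\cot\theta)$, it is lossless for some $w_\lambda$.*

*(iii) In both cases, it is not lossless for any state supported on four consecutive sites.*

*Proof.* Put $v_r=(M_r(n),M_r(n-1))^T$. Suppose that real numbers $A,B$ satisfy
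$$v_2+Bv_1+Av_0=0,\qquad B^2\le4A.\tag{11}$$
Choose $\lambda=2+2B+2i\sqrt{4A-B^2}$. Since $\tilde w_\lambda\propto4\cos^2k-2+\lambda$, we obtain
$$|\tilde w_\lambda|^2\propto\cos^4k+B\cos^2k+A.$$
The first two conditions in Eq. (6) then follow from Eq. (11). The third holds because $|\tilde w_\lambda|^2$ is even. So it suffices to solve Eq. (11).

(i) Here $\xi=0$. One of $n$ and $n-1$ is an odd number $j\ge3$. For it, $M_0(j)=P_j(0)=0$, and Eq. (8) gives $M_2(j)=0$. The other is $N$, and Eq. (8) gives
$$M_2(N)+\frac{3M_0(N)}{4(N-1)(N+2)}=0.$$
Thus $B=0$ and $A=3/[4(N-1)(N+2)]$ solve Eq. (11), which yields Eq. (10).

(ii) Let $\tau=\max(t,1/t)$, so that $n\ge6\tau\ge6$. Define
$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\frac1{2sc}\begin{pmatrix}\xi&-1\\1&-\xi\end{pmatrix},$$
$$\mu_1=\frac{nt}{2(n^2-1)},\qquad \mu_2=\frac{3t^2(n^2-2)}{4(n^2-1)(n^2-4)}.$$
Eqs. (9) and (8) become
$$v_1=\mu_1\Big(I-\frac Zn\Big)Jv_0,\qquad v_2=-\mu_2\Big(I-\frac{nZ}{n^2-2}\Big)\Big(v_0+\frac{2\xi}{s^2}v_1\Big).\tag{12}$$

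For a vector $(p,q)^T$, use the coordinates $(X,Y)=(s(p+q),\,c(p-q))$ and their Euclidean norm. In these coordinates $J$ maps $(X,Y)$ to $(Y,-X)$, and $Z$ maps it to $(tY,X/t)$. So $J$ is a rotation by a right angle, and $\|Z\|=\tau$.

Consecutive Legendre polynomials have no common zero, so $v_0\ne0$. Rescale all the $v_r$ by a common factor so that $\|v_0\|=1$. Then $v_0$ and $Jv_0$ are orthonormal.

The three quantities
$$\frac\tau n,\qquad \frac{n\tau}{n^2-2},\qquad \frac{2|\xi|\mu_1}{s^2}=\frac{n\,|t^{-1}-t|}{n^2-1}$$
are all at most $n^2/[6(n^2-2)]\le3/17<\eta:=0.18$. By Eq. (12),
$$v_1=\mu_1(Jv_0+e_1),\qquad v_2=-\mu_2(v_0+e_2),$$
with $\|e_1\|\le\eta$ and $\|e_2\|\le\eta+\eta(1+\eta)^2<0.44$.

In particular $v_0$ and $v_1$ are independent, so we can write
$$v_0+e_2=a\,v_0+b\,(Jv_0+e_1).$$
The component along $Jv_0$ gives $|b|<0.44/(1-\eta)<0.54$. The component along $v_0$ gives $a>1-0.44-0.54\eta>0.46$. Hence $b^2<a$.

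The linear equation in Eq. (11) holds with $A=\mu_2a$ and $B=\mu_2b/\mu_1$. For $n\ge6$,
$$\frac{\mu_2}{\mu_1^2}=\frac{3(n^2-1)(n^2-2)}{n^2(n^2-4)}<4.$$
Therefore $B^2\le4\mu_2b^2<4A$, as required.

(iii) For such a state, $|\tilde w|^2$ is a trigonometric polynomial of degree at most three with mean one. Since $\chi_j$ is even and $\pi$-periodic, only a part $1+\gamma\cos2k$ of it contributes to $\langle\chi_j\rangle_w$. Eq. (6) would then give $(1-\gamma)v_0+2\gamma v_1=0$.

This is impossible, because $v_0$ and $v_1$ are independent. We showed this above in case (ii). In case (i), Eq. (9) gives
$$\det(v_0,v_1)=\frac{(n+1)P_n^2+(n-1)P_{n-1}^2}{2(n^2-1)}>0.\qquad∎$$

We next consider the accumulation protocol of [10]. In each round the same walker receives a fresh coin, walks, and has that coin measured.

**Theorem 4.** *Fix $\theta$ and a number of rounds $L$. Let round $j$ consist of $n_j=2^{j-1}n$ steps followed by a chiral measurement. For every sufficiently large $n$, there is a finitely supported $w$ such that every sequence of outcomes maps the $L$ coins into the walker by $2^{-L/2}$ times an isometry. In particular, $L$ Bell pairs leave exactly $L$ ebits between two walkers, with probability one.*

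*Proof.* Let $K$ be the map from the $L$ coins to the walker for the outcomes $\epsilon_j=\pm1$. As in Eq. (3),
$$K^\dagger K=2^{-L}\Big\langle\bigotimes_{j=1}^L\big(I+\epsilon_j\sigma_{Q_{n_j}\mathbf g}\big)\Big\rangle_w.$$
Let $\mathcal F_n$ be the real span of all products that take one component of $Q_{n_j}\mathbf g$ for each $j$ in a nonempty subset of $\{1,\dots,L\}$. If every member of $\mathcal F_n$ has zero average, then $K^\dagger K=2^{-L}I$. By Lemma 1, it suffices to show that $\mathcal F_n$ has no nonzero non-negative member.

We have $Q_{n_j}\mathbf g=\cos2n_j\omega\;\mathbf g+\sin2n_j\omega\;\boldsymbol\nu\times\mathbf g$. A nonempty signed sum of distinct powers of two is never zero. Hence every $f\in\mathcal F_n$ has the form
$$f=\sum_{0<|l|<2^L}f_l(k)\,e^{2iln\omega},$$
where each $f_l$ is a complex polynomial of degree at most $L$ in the components of $\boldsymbol\nu$. These polynomials form a finite-dimensional space of functions that does not depend on $n$.

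For $f\neq0$, normalize so that $\sum_l\langle|f_l|^2\rangle_0=1$. Then $|f|\le\Gamma$ for a constant $\Gamma$ independent of $n$ and $f$. Apply Lemma 2 to a basis of that space and to the products of basis elements with their conjugates. This gives $\langle f\rangle_0\to0$ and $\langle f^2\rangle_0\to1$ as $n\to\infty$, uniformly in $f$. A non-negative $f$ would satisfy $\langle f^2\rangle_0\le\Gamma\langle f\rangle_0$, which fails for large $n$. ∎

Our last general result is the matrix $R_n$ for a walker starting at the origin. It is closely related to the one-walker formulas of [6–9]. In particular, $D_n$ below and its asymptotics appear in [8], up to sign, as an overlap. We include a derivation for completeness.

**Lemma 4.** *For $|w\rangle=|0\rangle$,*
$$R_n\mathbf g=D_n\mathbf g-F_n\mathbf u,\qquad R_n\mathbf u=F_n\mathbf g+(1+D_n-Y_n)\mathbf u,\qquad R_n\mathbf y=Y_n\mathbf y,$$
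*where, with $S_n=\sum_{j<n}P_j$,*
$$D_n=\tfrac12(P_n-P_{n-1}),\qquad F_n=\tfrac t2(P_n+P_{n-1}),\qquad Y_n=D_n+t^2(2S_n-1+D_n).$$
*With $\varepsilon_n=\sqrt{t/(\pi n)}$ and $\varphi_n=2n\theta-\pi/4$, we have, up to errors $O(n^{-3/2})$,*
$$D_n=-\varepsilon_n\sin\varphi_n,\qquad F_n=\varepsilon_n\cos\varphi_n,\qquad Y_n=\frac s{1+s}.\tag{13}$$

*Proof.* The map $k\mapsto\pi-k$ fixes $\omega$ and $\nu_y$, and reverses $\nu_u$. So the terms of Eq. (2) that are odd in $\nu_u$ average to zero. Eqs. (2), (5) and (7) then give the stated form of $R_n$, with $D_n$ and $F_n$ as claimed. The $\mathbf u\mathbf u$ entry follows from $\operatorname{tr}R_n=1+2D_n$.

The remaining entry is
$$Y_n=\langle\cos2n\omega+(1-\cos2n\omega)\nu_y^2\rangle_0=\langle\nu_y^2\rangle_0+\langle\nu_u^2\cos2n\omega\rangle_0.\tag{14}$$
The exact formula follows from $\nu_y^2=t^2(\sin^{-2}\omega-1)$ and $(1-\cos2n\omega)/\sin^2\omega=2\sum_{j<n}\chi_j$.

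The estimates for $D_n$ and $F_n$ follow from Laplace's formula [17, Theorem 8.21.2],
$$P_n=(\pi nsc)^{-1/2}\cos\big((2n+1)\theta-\pi/4\big)+O(n^{-3/2}).$$
In Eq. (14), $\langle\nu_y^2\rangle_0=t^2(1/s-1)=s/(1+s)$. The amplitude $\nu_u^2$ vanishes at the two stationary points of $\omega$, which are nondegenerate. By stationary phase [18], the last term of Eq. (14) is $O(n^{-3/2})$. ∎

### 3.2 Entanglement between the two walkers

We first apply the transfer theorems, and then return to the walk from the origin studied in [13].

#### 3.2.1 Arbitrary initial coin state

By Corollary 1, the protocols of Theorems 2 and 3 transfer all the entanglement of any two-coin state, for every outcome.

As an example, take three Hadamard steps. Eq. (10) gives
$$|w\rangle=\tfrac13\big(|{-2}\rangle+(2+i\sqrt3)|0\rangle+|2\rangle\big).$$
This case can be checked by hand from
$$\sqrt8\,\hat U^3|{\uparrow},0\rangle=|{\uparrow}\rangle\big({-|{-1}\rangle}+2|1\rangle+|3\rangle\big)+|{\downarrow}\rangle\big(|{-3}\rangle+|1\rangle\big),$$
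$$\sqrt8\,\hat U^3|{\downarrow},0\rangle=|{\uparrow}\rangle\big(|{-1}\rangle+|3\rangle\big)+|{\downarrow}\rangle\big({-|{-3}\rangle}-2|{-1}\rangle+|1\rangle\big).$$
Translates of $w$ by $0,2,4,6$ sites have overlaps $1,\frac49,\frac19,0$. Between the states $\hat U^3|{\uparrow},w\rangle$ and $\hat U^3|{\downarrow},w\rangle$, both $\sigma_x$ and $\sigma_z$ then have the matrix $\frac49\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. So $\sigma_{\mathbf g}=(\sigma_x-\sigma_z)/\sqrt2$ has the zero matrix, as required.

**The superposition is necessary.** For the Hadamard walk from the origin, one of $P_n$ and $P_{n-1}$ vanishes and the other does not. Thus $F_n^2=D_n^2\ne0$, and Lemma 4 gives
$$\det R_n=2D_n(1-S_n)(S_{n-1}+S_{n+1}-1).$$
The $S_n$ are partial sums of the alternating series $1-\frac12+\frac38-\cdots$. We have $S_1=S_2=1$, $S_3=S_4=\frac12$, and $\frac12<S_n<1$ for $n\ge5$. Hence a lossless basis exists from the origin exactly when $n\le2$.

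For $n\ge3$, take a maximally entangled input and any local projective measurements. For each outcome on the first coin, at most one outcome on the second satisfies $\mathbf a=O\mathbf b$, and that pair has probability $(1-|\mathbf a|^2)/4<1/4$. So from the origin one ebit is obtained with probability below 1/2, whereas Eq. (10) obtains it with probability one.

**The dependence on $n$ is necessary.** Suppose that a single pair $(w,\mathbf m)$ were lossless at all large $n$. By Lemma 2, $\mathbf m\cdot R_n\mathbf m\to\langle(\boldsymbol\nu\cdot\mathbf m)^2\rangle_w$. This limit vanishes only for $\mathbf m=\pm\mathbf g$. Then $\langle\cos2n\omega\rangle_w=0$ for all large $n$, contradicting Lemma 2.

A fixed preparation can nevertheless come very close. Take $\tilde w\propto\cos^rk$, which has binomial amplitudes on $r+1$ sites. The Jacobi asymptotics [17, Theorem 8.21.8] give $d^rP_j/d\xi^r=O(j^{r-1/2})$. Eqs. (5) and (7) then give $|R_n\mathbf g|=O(n^{-r-1/2})$. By Eq. (4), a maximally entangled input measured in the chiral basis yields, for every outcome,
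$$E\ \ge\ \mathcal C^2\ \ge\ 1-4|R_n\mathbf g|^2\ =\ 1-O(n^{-2r-1}).$$

#### 3.2.2 Anti-symmetric initial coin state

For the singlet $|\Psi^-\rangle$ we have $O=I$. By Corollary 1, equal outcomes leave one ebit for every $n$ and $w$. This recovers the result of [13], and shows that its success probability is
$$\tfrac12\left(1-|R_n\mathbf m|^2\right)\le\tfrac12.$$

From now on let $|w\rangle=|0\rangle$. For the $\uparrow,\downarrow$ basis, $\mathbf m=\mathbf z=c\mathbf u-s\mathbf g$, and $\mathbf a=R_n\mathbf z$ lies in the $xz$-plane. Put $\alpha_n=a_z+ia_x=e^{i\theta}(a_u+ia_g)$. Lemma 4 gives
$$\alpha_n=\frac{c}{1+s}\,e^{i\theta}+\sqrt{\frac{t}{\pi n}}\;e^{i(2n\theta+\pi/4)}+O(n^{-3/2}).\tag{15}$$
The success probability therefore tends to $s/(1+s)$, which is $\sqrt2-1$ for the Hadamard walk. Opposite outcomes leave the concurrence $(1-|\alpha_n|^2)/(1+|\alpha_n|^2)$, which tends to $\sin\theta$.

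#### 3.2.3 Symmetric initial coin state

It was argued in [13] that a symmetric Bell state cannot give constant maximal entanglement under a local measurement. The following classification shows that it can.

**Theorem 5.** *Let the walkers start at the origin, and let the coins be maximally entangled, with $O$ as in Corollary 1. A fixed outcome $(\mathbf m,\mathbf m')$ leaves one ebit at every sufficiently late step at which it occurs if and only if $\mathbf m=O\mathbf m'$ and one of the following holds:*

1. *the coin state is $|\Psi^-\rangle$, so that $O=I$;*
2. *the coin state is $|\Phi^+\rangle=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$, so that $O=\operatorname{diag}(-1,1,-1)$;*
3. *$\mathbf m'=\pm\mathbf y$ and $O\mathbf y$ is parallel to $\mathbf y$.*

*In these cases it leaves one ebit at every step at which it occurs.*

*Proof.* An outcome of zero probability also satisfies $\mathbf a=O\mathbf b$. By Corollary 1, the condition is therefore $R_n\mathbf m=OR_n\mathbf m'$ for all large $n$. In cases 1 and 2, $O$ commutes with $R_n$. In case 3, $\mathbf m$ and $\mathbf m'$ are eigenvectors of $R_n$ with eigenvalue $Y_n$. This proves sufficiency, for every $n$.

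For necessity, note that no nontrivial linear combination of $1,D_n,F_n,Y_n$ vanishes for all large $n$. Indeed, the terms of order $n^{-1/2}$ in Eq. (13) force the coefficients of $D_n$ and $F_n$ to vanish. Also, $Y_n$ is not eventually constant, by Eq. (14) and Lemma 2.

It follows from Lemma 4 that $W\mathbf m=OW\mathbf m'$ for each of
$$W=\mathbf g\mathbf g^T,\qquad \mathbf y\mathbf y^T,\qquad \mathbf u\mathbf u^T,\qquad \mathbf g\mathbf u^T-\mathbf u\mathbf g^T.$$
Adding the first three equations gives $\mathbf m=O\mathbf m'$. If $\mathbf m'=\pm\mathbf y$, the second equation gives case 3.

Otherwise $m'_u\ne0$ or $m'_g\ne0$. Assume the former, the latter being symmetric. The third equation gives $O\mathbf u=\epsilon\mathbf u$ and $m_u=\epsilon m_u'$, with $\epsilon=\pm1$. The part of the fourth equation orthogonal to $\mathbf u$ gives $O\mathbf g=\epsilon\mathbf g$. Since $\det O=1$, we have $O\mathbf y=\mathbf y$. This is case 1 or case 2. ∎

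For example, $|\Phi^+\rangle$ with the outcome $\uparrow\downarrow$ always gives one ebit. After two steps the walkers are in the state $(|2,0\rangle-|0,-2\rangle)/\sqrt2$. By case 3, every Bell state has two undamped outcomes in the $\sigma_y$ basis.

#### 3.2.4 Oscillation period of the spatial entanglement

For a Bell state measured in the $\uparrow,\downarrow$ basis, Eq. (4) reads
$$\mathcal C_n=\frac{1-|\alpha_n|^2}{1+\kappa|\alpha_n|^2}.\tag{16}$$
The table lists $\kappa$, with $\vartheta=\arg\alpha_n$, and the limit that follows from Eq. (15).

| Coin state and outcomes | $\kappa$ | $\mathcal C_\infty$ |
|---|---|---|
| $\Psi^-$ equal, or $\Phi^+$ opposite | $-1$ | $1$ (undamped) |
| $\Psi^-$ opposite, or $\Phi^+$ equal | $1$ | $s$ |
| $\Psi^+$ equal, or $\Phi^-$ opposite | $-\cos2\vartheta$ | $1/(1+s-s^2)$ |
| $\Psi^+$ opposite, or $\Phi^-$ equal | $\cos2\vartheta$ | $s/(1-s^2+s^3)$ |

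**Theorem 6.** *In each of the last three rows, there are constants $\mathcal A>0$ and $\delta$ such that*
$$E_n=E_\infty+\frac{\mathcal A}{\sqrt n}\cos(2n\theta+\delta)+O(1/n).$$

*Proof.* At the limit point $\alpha_\infty=ce^{i\theta}/(1+s)$ we have $0<|\alpha_\infty|<1$ and $\kappa>-1$. Hence $0<\mathcal C_\infty<1$, and $E$ is a smooth function of $\alpha$ near $\alpha_\infty$. The radial derivative of Eq. (16) is $-2|\alpha|(1+\kappa)/(1+\kappa|\alpha|^2)^2\neq0$, so the gradient of $E$ does not vanish there. Substituting Eq. (15) into the first-order Taylor expansion proves the claim. ∎

If $\theta/\pi=\ell/T$ in lowest terms, the leading oscillation repeats after $T$ steps and completes $\ell$ cycles in that time. Thus
$$T=\ell\pi/\theta,$$
which is the law observed in [13]. If $\theta/\pi$ is irrational, the oscillation is quasi-periodic. The frequency is set by the band edges $\omega=\theta$ and $\omega=\pi-\theta$, where the group velocity vanishes.

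For the Hadamard walk, the second row has $\mathcal C_\infty=1/\sqrt2$ and $E_\infty\approx0.6009$. The last two rows share the limit $\mathcal C_\infty=2\sqrt2-2$, with $E_\infty\approx0.7601$. These values replace the numerical estimates $0.5884$, $0.7563$ and $0.7454$ reported in [13].

## 4 Conclusion

We have studied the transfer of entanglement from two coins to two walkers under the following conditions:

1. The walkers start in the same pure position state.
2. Both perform the same walk, with a constant coin operator.
3. The initial state of the coins is arbitrary.
4. Each coin is measured locally.

Under these conditions, complete transfer requires neither exchange symmetry nor post-selection. A measurement in the chiral basis can be made lossless at step $n$ exactly when $n(\pi-2\theta)>\pi$. A three-site initial state suffices for every $n\ge3$ in the Hadamard walk, and for $n\ge6\max(\tan\theta,\cot\theta)$ in general. A finitely supported state suffices to accumulate any prescribed number of ebits. For walkers starting at the origin, we classified the undamped local outcomes and derived the limits, damping rate and period of the damped outcomes in the $\uparrow,\downarrow$ basis.

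We have not optimized the constant 6, and the proof of Theorem 4 gives no explicit bound on the number of steps or on the support. Non-local coin measurements, which are also examined in [13], are not treated here.
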